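\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of the Berry--Esseen Bounds\\ for Unbounded Exchangeable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao and Zhang proved Berry--Esseen bounds for normal and non-normal approximation by exchangeable pairs whose difference need not be bounded. We give a short, self-contained proof under the same hypotheses. The monotonicity and derivative bounds for the Stein equation are read off from a ratio of two conditional means, and the remainder is handled by one application of the trapezoid rule. The proof halves the constant in the term that measures the size of the difference. A random walk shows that the new constant is the best possible over the class of limit laws considered.
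\end{abstract}

\section{Introduction}

Let $W$ be a random variable whose distribution is to be approximated, and let $W'$ be such that $(W,W')$ is exchangeable. Set $\Delta=W-W'$. When the limit is standard normal, with distribution function $\Phi$, the usual hypothesis is $\E(\Delta\mid W)=\lambda(W+R)$ with a small remainder $R$. The classical estimate, which goes back to Stein \cite{St86}, reads
\[
\sup_{z\in\R}|\P(W\le z)-\Phi(z)|\le \E\Big|1-\frac1{2\lambda}\E(\Delta^2\mid W)\Big|+\E|R|+\Big(\frac{\E|\Delta|^3}{\lambda}\Big)^{1/2}.
\]
Its last term is typically of the wrong order. Better rates for bounded $\Delta$ were obtained by Rinott and Rotar \cite{RR97} and, for non-normal limits, by Chatterjee and Shao \cite{CS11}. Shao and Zhang \cite{SZ19} removed the boundedness assumption. They proved that
\begin{equation}\label{eq:SZ}
\sup_{z\in\R}|\P(W\le z)-\Phi(z)|\le \E\Big|1-\frac1{2\lambda}\E(\Delta^2\mid W)\Big|+\E|R|+\frac1\lambda\E\big|\E(\Delta\Delta^*\mid W)\big|
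\end{equation}
for every symmetric function $\Delta^*$ of $(W,W')$ with $\Delta^*\ge|\Delta|$. They also proved the analogous bound for limit densities $p$ satisfying $p'=-gp$, under conditions on $g$ recalled in Section \ref{sec:main}.

Their proof has two parts. The first establishes four properties of the solution $f$ of the Stein equation, the main one being that $gf$ is non-decreasing. It uses a sign analysis of three auxiliary functions and a separate tail estimate. The second part splits a Taylor remainder into two pieces, divides each according to the sign of $\Delta$, and bounds the result from above and from below. For the normal limit, Zhang \cite{Zh22} condensed the second part into a lemma on monotone functions, which still splits according to sign. The non-uniform bound of Liu, Li, Wang and Chen \cite{LLWC} quotes both parts.

In this paper each part is reduced to a single step. With $Y$ the limit variable and $h$ the centered indicator of a half-line, we observe that
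\begin{equation}\label{eq:intro}
g(w)f(w)=\frac{\E(h(Y)\mid Y>w)}{1+\E\big(g'(Y)/g(Y)^2\mid Y>w\big)}\qquad\text{when } g(w)>0.
\end{equation}
The numerator is non-negative and non-decreasing, and the hypothesis on $g$ makes the denominator non-increasing. This gives the monotonicity of $gf$ and the bounds on $gf$ and $f'$ together, with no need to compare $w$ with the endpoint of the half-line. We then replace the Taylor expansion by the trapezoid rule. Its error bound is symmetric in $W$ and $W'$, so absolute values can be taken before expectations and no cases arise.

The idea of combining the monotonicity of $gf$ with a symmetric majorant $\Delta^*$ is due to Shao and Zhang, and we keep it. The derivative of $p/g$ that leads to \eqref{eq:intro} is familiar from the study of Mills' ratio: Baricz \cite{Ba08} deduces convexity of that ratio from monotonicity of $g'/g^2$ by the monotone form of l'Hospital's rule. The trapezoid inequality for functions of bounded variation is Dragomir's; see \cite[Theorem A]{CDP00}. Fang and Koike \cite{FK22} used exchangeability to symmetrize remainders for smooth test functions, and Janisch \cite{Ja26} used the bounded variation of $f'$ for normal approximation under local dependence. No result from the cited papers is needed in our proofs.

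Section \ref{sec:main} states the bounds, and Section \ref{sec:app} applies them to a random walk for which they are asymptotically attained. The main proof occupies Section \ref{sec:proof}, and the computation for the random walk is in Section \ref{sec:proof2}.

\section{Main results}\label{sec:main}

Throughout, $(W,W')$ is an exchangeable pair, $\Delta=W-W'$, and $\Delta^*=\Delta^*(W,W')$ satisfies
\[
\Delta^*(W,W')=\Delta^*(W',W)\ge|\Delta|.
\]
Writing $\E(\Delta\Delta^*\mid W)$ presupposes that $\Delta\Delta^*$, and hence $\Delta^2$, is integrable.

\subsection{Normal approximation}

\begin{theorem}\label{thm:normal}
If $\E(\Delta\mid W)=\lambda(W+R)$ for a constant $\lambda>0$ and a random variable $R$, then
\[
\sup_{z\in\R}|\P(W\le z)-\Phi(z)|\le \E\Big|1-\frac1{2\lambda}\E(\Delta^2\mid W)\Big|+\frac1{2\lambda}\E\big|\E(\Delta\Delta^*\mid W)\big|+\frac{\sqrt{2\pi}}4\,\E|R|.
\]
\end{theorem}

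Since $\sqrt{2\pi}/4<1$, this contains \eqref{eq:SZ}, which is Theorem 2.1 of \cite{SZ19}.

\subsection{Non-normal approximation}

Let $-\infty\le a<b\le\infty$. We impose on $g:(a,b)\to\R$ the conditions of \cite{SZ19}:
\begin{itemize}
\item[(A1)] $g$ is non-decreasing, and $(w-w_0)g(w)\ge0$ on $(a,b)$ for some $w_0\in(a,b)$;
\item[(A2)] $g$ is continuously differentiable and $g g''\le 2(g')^2$ on $(a,b)$;
\item[(A3)] $g(w)p(w)\to0$ as $w\downarrow a$ and as $w\uparrow b$, where
\[
p(w)=c_1\exp\Big(-\int_{w_0}^w g(t)\,dt\Big)
\]
and $c_1$ is chosen to make $p$ a probability density on $(a,b)$.
\end{itemize}
Let $Y$ have density $p$ and distribution function $F$.

\begin{theorem}\label{thm:general}
Assume {\rm(A1)--(A3)} and $\P(a<W<b)=1$. If
\begin{equation}\label{eq:reg}
\E(\Delta\mid W)=\lambda\big(g(W)+R\big)
\end{equation}
for a constant $\lambda>0$ and a random variable $R$, then
\begin{equation}\label{eq:main}
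\sup_{z\in\R}|\P(W\le z)-F(z)|\le \E\Big|1-\frac1{2\lambda}\E(\Delta^2\mid W)\Big|+\frac1{2\lambda}\E\big|\E(\Delta\Delta^*\mid W)\big|+\frac1{c_1}\E|R|.
\end{equation}
\end{theorem}

This is Theorem 2.2 of \cite{SZ19} with $1/(2\lambda)$ in place of $1/\lambda$ in the middle term. The same gain can be extracted from the original argument by centering the two monotone functions that occur in it. The next section shows that no further gain is possible.

\section{Application}\label{sec:app}

Fix $0<\delta\le1/2$ and consider the following random walk on $\delta^2+\delta\mathbb Z$. From $w$ it moves to $w-\delta\sgn(w)$ with probability $(2+\delta)/4$, and otherwise to $w+\delta\sgn(w)$. Let $W$ and $W'$ be consecutive positions of the stationary walk. As the target we take the smoothed Laplace law $F$ on $\R$ determined by
\[
g(w)=\frac{15}{8}\int_0^{w/\delta^2}\big(\max\{1-t^2,0\}\big)^2\,dt .
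\]

\begin{theorem}\label{thm:walk}
The hypotheses of Theorem \ref{thm:general} hold with $\lambda=\delta^2/2$, $R=0$ and $\Delta^*=|\Delta|$. The first and third terms of \eqref{eq:main} vanish, the middle term equals $\delta/2$, and
\[
\frac{\delta}{2+\delta}-\frac{\delta^2}{2}\le\sup_{z\in\R}|\P(W\le z)-F(z)|\le\frac\delta2 .
\]
\end{theorem}

Letting $\delta\to0$ shows that the factor $1/2$ in the middle term of \eqref{eq:main} cannot be replaced by a smaller absolute constant. We do not claim that it is optimal for the normal law alone.

\section{Proof of main results}\label{sec:proof}

The two theorems are proved together, Theorem \ref{thm:normal} being the case $g(w)=w$. For $z\notin(a,b)$ the two distribution functions agree, so fix $z\in(a,b)$. The function
\[
h(w)=F(z)-\mathbf 1_{\{w\le z\}}
\]
is non-decreasing, takes values in $J=[F(z)-1,F(z)]$, and has $\E h(Y)=0$. Put
\begin{equation}\label{eq:f}
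f(w)=\frac1{p(w)}\int_w^b h(t)p(t)\,dt=\frac{F(w\wedge z)\,\big(1-F(w\vee z)\big)}{p(w)} .
\end{equation}
Then $f$ is locally absolutely continuous. Since $p'=-gp$, it solves the Stein equation
\begin{equation}\label{eq:stein}
f'=gf-h,
\end{equation}
which we take as the definition of $f'$ at $z$.

\begin{lemma}\label{lem}
{\rm(i)} The function $gf$ is non-decreasing and takes values in $J$.

{\rm(ii)} We have $0\le f\le1/c_1$. If $Y$ is standard normal, then $f\le\sqrt{2\pi}/4$.
\end{lemma}

\begin{proof}
(i) Where $g\ne0$, let $q=g'/g^2\ge0$. Then
\[
(p/g)'=-(1+q)p,\qquad q'=\frac{gg''-2(g')^2}{g^3}.
\]
Suppose that $g(w)>0$. On $[w,b)$ the function $q$ is non-increasing by (A2), and $p/g\le gp/g(w)^2$ tends to $0$ at $b$ by (A3). Hence $p(w)/g(w)=\int_w^b(1+q)p$, and \eqref{eq:f} becomes
\begin{equation}\label{eq:ratio}
g(w)f(w)=\frac{\int_w^b hp}{\int_w^b(1+q)p}=\frac{\E(h(Y)\mid Y>w)}{1+\E(q(Y)\mid Y>w)} .
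\end{equation}
Raising $w$ discards the smallest values of $Y$. So the numerator on the right is non-decreasing in $w$ and lies between $\E h(Y)=0$ and $F(z)$, while the denominator is non-increasing and at least $1$. Thus, on $\{g>0\}$, the function $gf$ is non-decreasing with values in $[0,F(z)]$.

On $\{g<0\}$ we integrate from $a$ instead, using $\int_w^b hp=-\int_a^w hp$. This gives \eqref{eq:ratio} with conditioning on $Y<w$. Now $q$ is non-decreasing, so numerator and denominator are both non-decreasing, and the numerator lies in $[F(z)-1,0]$. Thus $gf$ is non-decreasing there, with values in $[F(z)-1,0]$. Between these two intervals $gf=0$.

(ii) By \eqref{eq:f}, $0\le f\le F(1-F)/p$. For $w\ge w_0$ and $0<s<b-w$, the monotonicity of $g$ gives $p(w+s)/p(w)\le p(w_0+s)/c_1$. Integrating over $s$ yields $(1-F(w))/p(w)\le1/c_1$. In the same way $F(w)/p(w)\le 1/c_1$ for $w\le w_0$.

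For the normal law we use the classical comparison of the planar Gaussian measure of the square $[-|w|,|w|]^2$ with that of its inscribed disc. It gives $(2\Phi(w)-1)^2\ge1-e^{-w^2/2}$, that is, $\Phi(w)(1-\Phi(w))\le e^{-w^2/2}/4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:normal} and \ref{thm:general}]
We may assume that $\E|R|<\infty$. By Lemma \ref{lem}(i), $gf$ and $h$ are both non-decreasing with values in the interval $J$, which has length one. Let
\[
V=gf+h-(2F(z)-1)
\]
be their centered sum. Then $V$ is non-decreasing and, by \eqref{eq:stein},
\[
|V|\le1,\qquad |f'|\le1,\qquad |f'(s)-f'(t)|\le|V(s)-V(t)|\quad\text{for all } s,t\in(a,b).
\]
For $y\le x$ in $(a,b)$ we obtain the trapezoid inequality
\begin{align}
\big|2\big(f(x)-f(y)\big)-(x-y)\big(f'(x)+f'(y)\big)\big|
&\le\int_y^x\big(|f'(x)-f'(t)|+|f'(t)-f'(y)|\big)\,dt\notag\\
&\le(x-y)\big(V(x)-V(y)\big).\label{eq:trap}
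\end{align}
Its first and last members are symmetric in $x$ and $y$, so it holds in either order. Take $(x,y)=(W,W')$ and multiply by $|\Delta|\le\Delta^*$:
\[
\big|2\Delta\big(f(W)-f(W')\big)-\Delta^2\big(f'(W)+f'(W')\big)\big|\le\Delta\Delta^*\big(V(W)-V(W')\big).
\]
All terms are integrable, because $f$, $f'$ and $V$ are bounded. By exchangeability, in each of the three brackets the term in $W'$ contributes the same expectation as the term in $W$. Taking expectations and dividing by $4\lambda$ therefore gives
\begin{equation}\label{eq:key}
\Big|\frac1\lambda\E\big(\Delta f(W)\big)-\E\big(Tf'(W)\big)\Big|\le\frac1{2\lambda}\E\big(\Delta\Delta^*V(W)\big)\le\frac1{2\lambda}\E\big|\E(\Delta\Delta^*\mid W)\big|,
\end{equation}
where $T=\E(\Delta^2\mid W)/(2\lambda)$. Finally, by \eqref{eq:stein} and \eqref{eq:reg},
\begin{align*}
\P(W\le z)-F(z)&=\E\big(f'(W)-g(W)f(W)\big)\\
&=\E\big((1-T)f'(W)\big)+\Big[\E\big(Tf'(W)\big)-\frac1\lambda\E\big(\Delta f(W)\big)\Big]+\E\big(Rf(W)\big).
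\end{align*}
Bound the three terms by $|f'|\le1$, by \eqref{eq:key}, and by Lemma \ref{lem}(ii), respectively. This proves both theorems.
\end{proof}

\begin{remark}
Zhang \cite[Theorem 4.1]{Zh22} considers $W=\varphi(X)$ and $W'=\varphi(X')$ for an exchangeable pair $(X,X')$, and replaces $\Delta$ in the regression condition by an antisymmetric function $D$ of $(X,X')$ with a symmetric majorant $D^*\ge|D|$. Multiplying \eqref{eq:trap} by $|D|\le D^*$ proves that version as well: both theorems hold with $D\Delta$ and $D^*\Delta$ in place of $\Delta^2$ and $\Delta\Delta^*$.
\end{remark}

\section{Proof of Theorem \ref{thm:walk}}\label{sec:proof2}

The function $g$ is odd, non-decreasing and twice continuously differentiable. It satisfies $gg''\le0$, and it equals $\sgn(w)$ for $|w|\ge\delta^2$. Hence (A1)--(A3) hold with $w_0=0$. Since $|g|\le1$, we have $1/c_1\ge\int_\R e^{-|w|}\,dw=2$, so $p\le1/2$.

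With $r=(2-\delta)/(2+\delta)$, the probabilities
\[
\P(W=\delta^2+k\delta)=\P\big(W=\delta^2-(k+1)\delta\big)=\frac{\delta}{2+\delta}\,r^k,\qquad k=0,1,2,\dots,
\]
sum to one and satisfy detailed balance. They therefore give the stationary law, and $(W,W')$ is exchangeable. As $|W|\ge\delta^2$ and $|\Delta|=\delta$,
\[
\E(\Delta\mid W)=\frac{\delta^2}2\sgn(W)=\lambda g(W),\qquad \Delta^2=2\lambda,\qquad \frac1{2\lambda}\E\big|\E(\Delta\Delta^*\mid W)\big|=\frac\delta2 .
\]
The upper bound now follows from Theorem \ref{thm:general}. For the lower bound take $z=\delta^2$, where
\[
\P(W\le \delta^2)=\frac12+\frac{\delta}{2+\delta}\qquad\text{and}\qquad F(\delta^2)\le\frac12+\frac{\delta^2}{2}.
\]
This completes the proof. \qed

\end{document}
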